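# SHARP UNIQUENESS CONDITIONS IN DYNAMIC EXPONENTIAL UTILITY INDIFFERENCE VALUATION

Claude

*Autonomous unpublished manuscript*

We study the backward stochastic differential equation (BSDE) for the exponential utility indifference value process $C(B;\alpha)$, for an arbitrary filtration, a locally bounded price process $S$ and an unbounded claim $B$. Under minimal integrability, we show that the equation has a smallest and a largest solution. We then determine exactly which moment conditions, in a scale given by two concave functions, make $C(B;\alpha)$ the only solution. If $S$ may jump, both tails of $B$ need an extra exponential moment. If $S$ is continuous, less suffices, and the threshold is an integral test that couples the two tails. The same test governs Brownian BSDEs with convex quadratic generators. In particular, we give a negative answer to a question of Delbaen, Hu and Richou on uniqueness in the critical case.

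*AMS subject classifications.* 60H10, 91G10, 60G48.

*Key words and phrases.* Indifference value, exponential utility, quadratic BSDE, unbounded terminal condition, nonuniqueness, minimal entropy martingale measure.

**0. Introduction.** In an incomplete market, the seller of a claim $B$ keeps some risk however she trades in the assets $S$. Her indifference value $C_t(B;\alpha)$ is the payment at time $t$ that exactly compensates for this risk when she has exponential utility with risk aversion $\alpha$. The main theorem of Mania and Schweizer ([16], Theorem 13) says that if the filtration is continuous and $B$ is bounded, then $C(B;\alpha)$ is the only bounded solution of

$$Y=Y_0+\int\psi\,dS+L-\frac{\alpha}{2}\langle L\rangle,\qquad Y_T=B. \tag{0.1}$$

Here $L$ is a local martingale orthogonal to $S$ under the minimal entropy martingale measure $Q^E$. Our aim is to find out how far this characterization extends when both assumptions are removed.

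We allow any filtration and any locally bounded $S$. The last two terms in (0.1) then become $\frac1\alpha\log\mathcal E(\alpha L)$. We look for solutions such that $e^{\alpha Y}$ and $Y^-$ are of class (D), and these exist as soon as $e^{\alpha B}$ and $B^-$ are $Q^E$-integrable. One would like to have uniqueness under the same assumption, but this turns out to be false. To locate the boundary, we consider the conditions

$$E_{Q^E}\big[e^{\alpha B^++f(B^+)}\big]<\infty,\qquad E_{Q^E}\big[e^{g(B^-)}\big]<\infty \tag{0.2}$$

for increasing concave functions $f$ and $g$, with a mild regularity requirement on $g$. We prove that (0.2) guarantees uniqueness in all models if and only if

$$\lim_{x\to\infty}\frac{f(g(x))}{x}>0, \tag{L}$$

and that it guarantees uniqueness in all models with continuous $S$ if and only if

$$\int_1^\infty\frac{f(g(x))}{x^2}\,dx=\infty. \tag{I}$$

For example, if $S$ is continuous and $B$ is bounded from below, one may take $f(x)=x/\log x$ for large $x$, but not $f(x)=x/(\log x)^{1+\varepsilon}$.

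Earlier work has relaxed the assumptions of [16] in two directions. The first concerns the filtration. After the Brownian results of Rouge and El Karoui [18] and Hu, Imkeller and Müller [13], Becherer [3] added a random measure of finite activity. Frei and Schweizer [10] treated general semimartingales and unbounded claims. The exponential form of the BSDE, and its solution by means of a minimal entropy measure, are taken from their paper. Their uniqueness class imposes martingale requirements on the components $\psi$ and $L$, whereas ours restricts only $Y$.

The second direction concerns unbounded terminal values for convex quadratic BSDEs. Briand and Hu [4, 5] obtained existence, and uniqueness when all exponential moments are finite; see [17] for continuous filtrations. Delbaen, Hu and Richou [7] proved uniqueness in a Brownian filtration under what amounts to (0.2) with $f(x)=g(x)=\varepsilon x$. Hu, Liang and Tang [14] use a condition of the same type for indifference valuation. In [8], Delbaen, Hu and Richou reached the critical case $f=0$, $B^-\in L^1$ for *strongly* convex generators, and they left open whether convexity is enough. The more recent critical result in [19] also assumes strong convexity. This property fails for (0.1), whose generator is flat in the hedgeable directions. Our sufficient condition (I) improves on [7] for the generators considered in [8], and our examples show that convexity is not enough in the critical case.

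Section 1 describes the model and quotes the results that we need. Section 2 collects properties shared by all solutions. In Section 3 we identify the smallest and the largest solution as the indifference values for two classes of strategies. Section 4 contains the uniqueness theorem (Theorem 10) and its counterpart for general convex generators. Section 5 proves that (L) and (I) are necessary (Theorem 12).

**1. The model and auxiliary results.** In this section we define the indifference value and the backward equation, and we recall three tools.

Let $(\Omega,\mathcal F,P)$ carry a filtration $\mathbb F=(\mathcal F_t)_{0\le t\le T}$ satisfying the usual conditions, with $\mathcal F=\mathcal F_T$. We take $T$ finite and $\mathcal F_0$ trivial. Since $\mathbb F$ is otherwise arbitrary, the general case reduces to this one by a deterministic time change and the addition of an initial interval without information. Localizing sequences increase stationarily to $T$.

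The price process $S$ is a locally bounded $\mathbb R^d$-valued semimartingale. For $\vartheta$ in the space $L(S)$ of predictable $S$-integrable processes, we write $G(\vartheta):=\int\vartheta\,dS$ and $G_{t,T}(\vartheta):=G_T(\vartheta)-G_t(\vartheta)$. Let $\mathbb P_e$ be the set of equivalent local martingale measures for $S$. As in [16], we assume that

$$\mathbb P_{e,f}:=\{Q\in\mathbb P_e\mid H(Q|P)<\infty\}\ne\varnothing,$$

where $H$ denotes relative entropy, and we let $Q^E$ be the minimizer of $H(\cdot|P)$ in this set. *Unless another measure is named, expectations, martingales and class (D) refer to $Q^E$.*

Let $\Theta$ consist of those $\vartheta\in L(S)$ for which $G(\vartheta)$ is a $Q$-martingale for every $Q\in\mathbb P_{e,f}$. By Proposition 3 of [16], the indifference value is

$$C_t(B;\alpha)=\frac1\alpha\log\operatorname*{ess\,inf}_{\vartheta\in\Theta}E\big[e^{\alpha(B-G_{t,T}(\vartheta))}\big|\mathcal F_t\big]. \tag{1.1}$$

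This formula comes from a change of measure and a shift of the strategies, and it does not require $B$ to be bounded. Our standing assumption on the claim is

$$E[e^{\alpha B}]+E[B^-]<\infty. \tag{1.2}$$

We also use the strategy sets

$$\Theta_b:=\{\vartheta\in L(S)\mid G(\vartheta)\text{ is bounded}\},\qquad \Theta_s:=\{\vartheta\in L(S)\mid G(\vartheta)\text{ is a supermartingale}\}.$$

Replacing $\Theta$ in (1.1) by $\Theta_b$ or by $\Theta_s$ defines $\overline C$ and $\underline C$, respectively. Because $\Theta_b\subseteq\Theta\subseteq\Theta_s$, we have

$$\underline C\le C(B;\alpha)\le\overline C. \tag{1.3}$$

The backward equation is

$$Y=Y_0+G(\psi)+\frac1\alpha\log\mathcal E(\alpha L),\qquad Y_T=B. \tag{1.4}$$

A *solution* is a triple $(Y,\psi,L)$, where $\psi\in L(S)$ and $L$ is a local martingale null at $0$ such that $\alpha\Delta L>-1$ and $[L,S]$ is a local martingale. We identify solutions having the same $Y$, $G(\psi)$ and $L$. A solution is *in $\mathcal D$* if $e^{\alpha Y}$ and $Y^-$ are of class (D). This is the class used in [8], and it contains all bounded solutions. Since

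$$\frac1\alpha\log\mathcal E(\alpha L)=L-\frac\alpha2\langle L^c\rangle-\frac1\alpha\sum\big(\alpha\Delta L-\log(1+\alpha\Delta L)\big), \tag{1.5}$$

equation (1.4) reduces to (0.1) when $\mathbb F$ is continuous.

The conditions on $L$ say exactly that $Z:=\mathcal E(\alpha L)$ is strictly positive and that $Z$ and $ZS$ are local martingales. Then $\widetilde S:=\int Z_-\,dS+[Z,S]$ is a local martingale, and the product rule shows that

$$ZG(\vartheta)=\int G_-(\vartheta)\,dZ+\int\vartheta\,d\widetilde S\quad\text{is a $\sigma$-martingale for all }\vartheta\in L(S). \tag{1.6}$$

The first tool is the structure theorem for minimal entropy measures. It goes back to [6, 11, 12], and the form below is due to Kabanov and Stricker ([15], Theorem 2.1).

PROPOSITION 1. *Let $P'\approx P$ be such that $H(Q|P')<\infty$ for some $Q\in\mathbb P_e$. Then there are $Q'\in\mathbb P_e$, $c>0$ and $\psi\in L(S)$ with $H(Q'|P')<\infty$ and $dQ'/dP'=ce^{-G_T(\psi)}$. The process $G(\psi)$ is a martingale under every $Q\in\mathbb P_e$ with $H(Q|P')<\infty$, and*

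$$\inf_{\vartheta\in\Theta_b}E_{P'}\big[e^{-G_T(\vartheta)}\big]=1/c.$$

The second tool is a special case of the compactness principle of Delbaen and Schachermayer ([9], Theorem D).

PROPOSITION 2. *Let $w\ge1$ be integrable, and let $\vartheta^n\in L(S)$ satisfy $G_t(\vartheta^n)\ge-E[w|\mathcal F_t]$ for all $n$ and $t$. If $G_T(\vartheta^n)$ converges a.s. to a finite limit $k$, then there is some $\psi\in\Theta_s$ with $G_T(\psi)\ge k$.*

The third tool is the criterion of Ansel and Stricker [1]: a $\sigma$-martingale is a local martingale if its jumps are locally bounded from one side by an integrable random variable. We use it in the following form, which is valid under any measure equivalent to $P$.

LEMMA 3. *Let $M$ be a $\sigma$-martingale and $X$ an adapted RCLL process.*

(1) *If $M\le X$ and $X^+$ is locally of class (D), then $M$ is a local martingale.*

(2) *If $X=M+V$, where $V$ is increasing and null at $0$, and if $X^+$ is of class (D), then $M$ and $X$ are submartingales.*

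PROOF. Stopping when $X$ exceeds $n$ shows that the running supremum of $X^+$ is locally integrable. Since $\Delta M\le X^+-M_-$ and $M_-$ is locally bounded, (1) follows from [1]. In (2), $M$ is therefore a local martingale with $M^+$ of class (D), hence a submartingale by Fatou's lemma. Then $V_T\le X_T^+-M_T$ is integrable, so that $X$ is a submartingale as well. □

**2. Basic properties of solutions.** In this section we bound the solutions in $\mathcal D$ and attach a martingale measure to each of them. Multiplying $Y$, $\psi$, $L$ and $B$ by $\alpha$ turns (1.4) into the same equation with risk aversion $1$. *We therefore take $\alpha=1$ in all lemmas and proofs.* We put

$$J_t:=E[e^B|\mathcal F_t],\qquad dQ_B:=\frac{e^B}{J_0}\,dQ^E.$$

LEMMA 4. *Every solution in $\mathcal D$ satisfies $E[B|\mathcal F_t]\le Y_t\le\log J_t$.*

PROOF. By (1.5), $-Y$ is the sum of a $\sigma$-martingale and an increasing process. Lemma 3 shows that it is a submartingale, which gives the lower bound.

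With $G:=G(\psi)$, Itô's formula yields $e^G=1+G(e^{G_-}\psi)+V$, where $V$ is increasing and null at $0$. Hence

$$e^{Y-Y_0}=Ze^G=Z+Z\,G(e^{G_-}\psi)+\int V_-\,dZ+\int Z\,dV.$$

The last term is increasing, and the others are $\sigma$-martingales by (1.6). So $e^Y$ is a submartingale by Lemma 3, which gives the upper bound. □

The next result is related to Proposition 3.1 of [8], where $Z$ is shown to be a martingale in the Brownian case. As observed there, the resulting measure can have infinite entropy relative to the reference measure. What matters for us is that its entropy relative to $Q_B$ is always finite.

LEMMA 5. (1) *Let $Z$ be a strictly positive local martingale with $Z_0=1$. Suppose that, along some localizing sequence for $Z$,*

$$\sup_nE\big[Z_{\tau_n}\log(Z_{\tau_n}/J_{\tau_n})\big]<\infty. \tag{2.1}$$

*Then $Z$ is a martingale, and $dQ:=Z_T\,dQ^E$ satisfies $H(Q|Q_B)<\infty$.*

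(2) *For any solution in $\mathcal D$, the process $Z=\mathcal E(L)$ satisfies (2.1). Moreover, $Q\in\mathbb P_e$, $\psi\in\Theta_s$ and*

$$e^{Y_t}=E\big[e^{B-G_{t,T}(\psi)}\big|\mathcal F_t\big]. \tag{2.2}$$

PROOF. (1) Put $\rho:=J_0Z/J$. Then $E_{Q_B}[\rho_{\tau_n}]=1$, and $E_{Q_B}[\rho_{\tau_n}\log\rho_{\tau_n}]$ is bounded by (2.1). So $(\rho_{\tau_n})$ is uniformly $Q_B$-integrable, and $E[Z_T]=E_{Q_B}[\rho_T]=1$. Fatou's lemma gives $H(Q|Q_B)=E_{Q_B}[\rho_T\log\rho_T]<\infty$.

(2) By (1.4) and Lemma 4,

$$ZG(\psi)\le Z\log(J/Z)-Y_0Z\le J+|Y_0|Z.$$

Thus $ZG(\psi)$ is a local martingale by (1.6) and Lemma 3. Let $(\tau_n)$ localize both $Z$ and $ZG(\psi)$. Taking expectations at $\tau_n$ in the first inequality bounds the expression in (2.1) by $-Y_0$.

So $Z$ is a martingale. This gives (2.2), and $Q\in\mathbb P_e$ because $ZS$ is a local martingale. Finally, $-G(\psi)\le|Y_0|+Y^-+Z$, and the right-hand side is of class (D). Hence $\psi\in\Theta_s$ by Lemma 3. □

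As in the comparison arguments of [16] and [8], we study the difference of two solutions after a change of measure.

LEMMA 6. *Let $(Y,\psi,L)$ and $(Y',\psi',L')$ be solutions in $\mathcal D$, and let $Q$ be the measure attached to the first one in Lemma 5. Then*

$$Y-Y'=M+V,$$

*where $M$ is a $\sigma$-martingale under $Q$ and $V$ is increasing and null at $0$. If $S$ is continuous, then $\Delta M\le1$. If $Y=Y'$, then the two solutions coincide.*

PROOF. The ratio $\mathcal E(L')/\mathcal E(L)$ is a strictly positive local $Q$-martingale. So it equals $\mathcal E(K)$ for a local $Q$-martingale $K$ with $K_0=0$ and $\Delta K>-1$. We take

$$M:=Y_0-Y_0'+G(\psi-\psi')-K,\qquad V:=\tfrac12\langle K^c\rangle+\sum\big(\Delta K-\log(1+\Delta K)\big).$$

If $S$ is continuous, then $\Delta M=-\Delta K<1$. If $Y=Y'$, then $M=-V$ is a $Q$-submartingale by Lemma 3, so that $V\equiv0$. This forces $K\equiv0$, hence $L=L'$ and $G(\psi)=G(\psi')$. □

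**3. The extremal solutions.** In this section we assume only (1.2). We show that the BSDE is always solvable, and that uniqueness holds exactly when the values for $\Theta_b$ and $\Theta_s$ agree.

THEOREM 7. *Suppose that $B$ satisfies (1.2). Then $\underline C$ and $\overline C$ are first components of solutions of (1.4) in $\mathcal D$, and every solution in $\mathcal D$ satisfies $\underline C\le Y\le\overline C$. The solution in $\mathcal D$ is unique if and only if $\underline C_0=\overline C_0$.*

PROOF. (a) Let $(Y,\psi,L)$ be a solution in $\mathcal D$. Lemma 5(2) gives $Y\ge\underline C$. For $\vartheta\in\Theta_b$, the triple $(Y-G(\vartheta),\psi-\vartheta,L)$ is a solution in $\mathcal D$ for the claim $B-G_T(\vartheta)$. The upper bound in Lemma 4 therefore gives $Y\le\overline C$.

(b) For any $\psi\in\Theta_s$ with $E[e^{B-G_T(\psi)}]<\infty$, define

$$Y^\psi_t:=G_t(\psi)+\log E\big[e^{B-G_T(\psi)}\big|\mathcal F_t\big],\qquad Z^\psi:=e^{Y^\psi-Y^\psi_0-G(\psi)}.$$

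Then $Y_T^\psi=B$, the process $Z^\psi$ is a strictly positive martingale, and $Y^\psi_t\ge E[B|\mathcal F_t]$ by Jensen's inequality. So we have a solution in $\mathcal D$ as soon as

$$Z^\psi S\text{ is a local martingale and }Y^\psi\le\log J. \tag{3.1}$$

(c) Because $H(Q^E|Q_B)=\log J_0-E[B]<\infty$, Proposition 1 applies with $P'=Q_B$. It gives some $\psi$ such that $G(\psi)$ is a martingale under both $Q^E$ and $Q'$, and $Z^\psi$ is the density process of $Q'$ with respect to $Q^E$. For $\vartheta\in\Theta_b$, Bayes' rule yields

$$E\big[e^{B-G_{t,T}(\vartheta)}\big|\mathcal F_t\big]=e^{Y^\psi_t}E_{Q'}\big[e^{G_{t,T}(\psi-\vartheta)}\big|\mathcal F_t\big]. \tag{3.2}$$

The last factor is at least $1$ by Jensen's inequality. Hence $Y^\psi\le\overline C\le\log J$, and (3.1) holds.

By Proposition 1, there are $\vartheta^n\in\Theta_b$ such that $\xi_n:=G_T(\psi-\vartheta^n)$ satisfies $E_{Q'}[\xi_n]=0$ and $E_{Q'}[e^{\xi_n}]\to1$. So the nonnegative variables $e^{\xi_n}-1-\xi_n$ tend to $0$ in $L^1(Q')$. For each $\delta>0$ there is a constant $c_\delta$ with $|x|\le\delta+c_\delta(e^x-1-x)$ on $\mathbb R$. Thus $\xi_n\to0$ and $e^{\xi_n}\to1$ in $L^1(Q')$. For $\vartheta=\vartheta^n$, the last factor in (3.2) is

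$$E_{Q'}[e^{\xi_n}|\mathcal F_t]\exp\big(-E_{Q'}[\xi_n|\mathcal F_t]\big),$$

which tends to $1$ in probability. This proves $Y^\psi=\overline C$.

(d) We next show that $m:=\inf_{\vartheta\in\Theta_s}E[e^{B-G_T(\vartheta)}]$ is attained. Take a minimizing sequence $(\vartheta^n)$ and put $\eta_n:=e^{B-G_T(\vartheta^n)}$. As $\Theta_s$ is convex,

$$E\big[(\sqrt{\eta_n}-\sqrt{\eta_j})^2\big]\le E[\eta_n]+E[\eta_j]-2m\longrightarrow0\qquad\text{as }n,j\to\infty.$$

After passing to a subsequence, $(\eta_n)$ converges a.s. and $\sup_n\eta_n$ is integrable. With $w:=1+B^-+\sup_n\eta_n$, we have $G_T(\vartheta^n)\ge-w$, and so $G_t(\vartheta^n)\ge-E[w|\mathcal F_t]$ by the supermartingale property. The limit $k$ of $G_T(\vartheta^n)$ is finite by Fatou's lemma, and $E[e^{B-k}]=m$. Proposition 2 now provides a minimizer.

(e) Let $\psi\in\Theta_s$ be any minimizer. For $\vartheta\in\Theta_b$, all strategies $\psi+\varepsilon\vartheta$, $\varepsilon\in\mathbb R$, are in $\Theta_s$. Differentiating at $\varepsilon=0$ gives $E[Z^\psi_TG_T(\vartheta)]=0$. Since $S$ is locally bounded, this shows that $Z^\psi S$ is a local martingale.

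Now fix $t$ and $\vartheta\in\Theta_s$. Switching at time $t$ from $\psi$ to $\vartheta$ on the set

$$\big\{E[e^{B-G_{t,T}(\vartheta)}|\mathcal F_t]<e^{Y^\psi_t}\big\}$$

gives another element of $\Theta_s$. By the optimality of $\psi$, this set is null. Hence $Y^\psi=\underline C\le\log J$, and (3.1) holds.

(f) If $\underline C_0=\overline C_0$, then the strategy from (c) is a minimizer, so that $\overline C=\underline C$ by (e). Uniqueness then follows from (a) and Lemma 6. The converse is clear. □

**4. Characterization of the indifference value.** In this section we give conditions on the tails of $B$ that close the gap in Theorem 7.

We call $(f,g)$ a *gauge pair* if $f,g:[0,\infty)\to[0,\infty)$ are continuous, nondecreasing, concave and null at $0$, if $g$ is unbounded, and if $e^g$ is convex on some half-line $[x_0,\infty)$. We write

$$\varphi:=f\circ g.$$

Since $e^g$ grows at least linearly, (0.2) implies (1.2). The pair $f=0$, $g(x)=\log(1+x)$ gives exactly (1.2).

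By concavity, each $h\in\{f,g,\varphi\}$ is subadditive and satisfies

$$h(x)\le h(1)(1+x),\qquad (1\wedge c)h(x)\le h(cx)\le(1\vee c)h(x)\quad\text{for }c>0. \tag{4.1}$$

The reduction to $\alpha=1$ replaces $f$ and $g$ by $f(\cdot/\alpha)$ and $g(\cdot/\alpha)$. By (4.1), this affects neither (L) nor (I).

Lemma 4 bounds the difference of two solutions in $\mathcal D$ by $\Lambda+N$, where

$$\Lambda:=\sup_t(\log J_t)^+,\qquad N:=\sup_tE[B^-|\mathcal F_t].$$

The following estimate explains why $f$ and $g$ enter through their composition.

LEMMA 8. *Suppose that $B$ satisfies (0.2) for a gauge pair $(f,g)$. If $Q\approx Q^E$ and $H(Q|Q_B)<\infty$, then $E_Q[\varphi(\Lambda+N)]<\infty$.*

PROOF. Choose $\varepsilon\in(0,\frac12]$ with $\varepsilon f(1)\le\frac14$. Distinguishing between $\Lambda\le2B^+$ and $\Lambda>2B^+$ and using (4.1), we get

$$e^{B+\varepsilon f(\Lambda)}\le e^{B^++f(B^+)}+e^{1/4+3\Lambda/4}.$$

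The right-hand side is integrable by (0.2) and Doob's inequality $Q^E[\Lambda>x]\le J_0e^{-x}$. So the entropy inequality gives

$$\varepsilon E_Q[f(\Lambda)]\le H(Q|Q_B)+\log E_{Q_B}\big[e^{\varepsilon f(\Lambda)}\big]<\infty. \tag{4.2}$$

The function $\Phi(x):=e^{g(x\vee x_0)}$ is convex and nondecreasing, and $\Phi(B^-)$ is integrable. Doob's inequality for the submartingale $\Phi(E[B^-|\mathcal F_\cdot])$ yields $Q^E[\Phi(N)>x]\le\mathrm{const.}/x$. Hence $\eta:=\Phi(N)^{1/2}$ is integrable.

Put $Z_T:=dQ/dQ^E$ and $\rho_T:=dQ/dQ_B=J_0Z_Te^{-B}$. Since $B\le\Lambda$,

$$\tfrac12g(N)\le\log\eta=\log\frac{\eta}{Z_T}+\log\rho_T-\log J_0+B\le\xi+\Lambda,$$

where $\xi:=\eta/Z_T+|\log\rho_T|+|\log J_0|$. This variable is $Q$-integrable, because $E_Q[\eta/Z_T]=E[\eta]$ and $H(Q|Q_B)<\infty$.

By subadditivity and (4.1), we now have $g(\Lambda+N)\le\mathrm{const.}(1+\Lambda+\xi)$, and then

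$$\varphi(\Lambda+N)\le\mathrm{const.}\big(1+f(\Lambda)+\xi\big).$$

The assertion follows from (4.2). □

Under (I), this falls short of making $\Lambda+N$ integrable under $Q$. We compensate with a one-sided version of the tail criterion of Azéma, Gundy and Yor [2].

LEMMA 9. *Let $X=M+V$, where $M$ is a $\sigma$-martingale under some $Q\approx P$ and $V$ is adapted, RCLL, increasing and null at $0$. Suppose that $X_T\le0$ and that $X^*:=\sup_tX_t^+$ satisfies $E_Q[\varphi(X^*)]<\infty$. If (L) holds, or if (I) holds and $\Delta M\le1$, then $X\le0$.*

PROOF. Under (L), $X^*$ is $Q$-integrable, and $X$ is a $Q$-submartingale by Lemma 3. This gives the assertion.

Now assume (I) and $\Delta M\le1$. Fix $t<T$ and $x>0$, and put

$$A:=\{0<X_t\le x\},\qquad\tau:=\inf\{s\ge t\mid X_s>x\}\wedge T,\qquad M':=\int I_AI_{]\!]t,\tau]\!]}\,dM.$$

On $A$, we have $X_t+M'_s\le X_{s\wedge\tau}$ for $s\ge t$. This is at most $x$ before $\tau$, and the bound on the jumps gives $X_t+M'_s\le x+1$ for all $s\ge t$. So $M'$ is a $Q$-submartingale by Lemma 3, and $E_Q[M_T']\ge0$. On $A\cap\{X^*\le x\}$, we have $\tau=T$ and $X_t+M_T'\le X_T\le0$. Therefore

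$$E_Q[X_tI_A]\le E_Q[(X_t+M'_T)I_A]\le(x+1)\,Q[X^*>x]. \tag{4.3}$$

Condition (I) is equivalent to $\int_1^\infty\varphi'(x)x^{-1}dx=\infty$, while

$$\int_0^\infty\varphi'(x)\,Q[X^*>x]\,dx=E_Q[\varphi(X^*)]<\infty.$$

So $\liminf_{x\to\infty}xQ[X^*>x]=0$. Letting $x\to\infty$ along a suitable sequence in (4.3) yields $E_Q[X_t^+]=0$. □

We can now prove our main positive result.

THEOREM 10. *Suppose that $S$ is locally bounded, that $\mathbb P_{e,f}\ne\varnothing$, and that $B$ satisfies (0.2) for a gauge pair $(f,g)$. Assume one of the following:*

(a) *Condition (L) holds.*

(b) *$S$ is continuous and condition (I) holds.*

*Then (1.4) has exactly one solution in $\mathcal D$, and its first component is*

$$C(B;\alpha)=\underline C=\overline C.$$

*Moreover, any solution in $\mathcal D$ for a claim $B'\ge B$ satisfies $Y'\ge C(B;\alpha)$.*

PROOF. Take two solutions in $\mathcal D$ with first components $Y$ and $Y'$, and put $X:=Y-Y'$. Let $Q$ be the measure attached to the first solution. Then $X_T=0$, and $X^*\le\Lambda+N$ by Lemma 4. Lemmas 5 and 8 give $E_Q[\varphi(X^*)]<\infty$. By Lemma 6, we can apply Lemma 9 and obtain $Y\le Y'$.

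By symmetry, $Y=Y'$, and the solutions coincide by Lemma 6. Existence and the identification of $Y$ follow from Theorem 7 and (1.3). For the last assertion, Theorem 7 gives $Y'\ge\underline C(B')\ge\underline C(B)=C(B;\alpha)$. □

REMARKS. (1) For bounded $B$, we can take $f(x)=g(x)=x$. So Theorem 10 contains the existence and uniqueness assertion of Theorem 13 in [16]. It also gives comparison in the presence of jumps, which was not available in Remark (4) after that theorem. The $BMO$ estimates of [16] are specific to bounded claims and are not needed here.

(2) The filtration is arbitrary in (b) as well, so that $Y$ and $L$ may jump. Continuity of $S$ serves only to bound the upward jumps of $M$ in Lemma 6.

(3) Let $f(x)=x/(\log x)^\beta$ and $g(x)=x/(\log x)^\gamma$ for large $x$, with $\beta,\gamma\ge0$. Then (I) holds if and only if $\beta+\gamma\le1$, whereas (L) requires $\beta=\gamma=0$.

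Lemmas 5(1), 8 and 9 make no use of $S$. They therefore also apply to the Brownian equations considered in [8], which we write with the opposite sign convention.

COROLLARY 11. *Let $\mathbb F$ be generated by a Brownian motion $W$ in $\mathbb R^n$, and read (0.2) and $\mathcal D$ under $P$. Let $F:\mathbb R^n\to\mathbb R$ be convex with $0\le F(z)\le c+\frac\alpha2|z|^2$. If $B$ satisfies (0.2) for a gauge pair with property (I), then*

$$dY_t=-F(z_t)\,dt+z_t\,dW_t,\qquad Y_T=B, \tag{4.4}$$

*has at most one solution in $\mathcal D$.*

PROOF. Let $(Y,z)$ be a solution in $\mathcal D$. By Itô's formula, $Y$ is a supermartingale and $(e^{Y_t+ct})$ is a submartingale. Hence $-N\le Y\le\log J+cT$.

Choose a predictable $q$ with $q_t\in\partial F(z_t)$. Then $|q|\le\mathrm{const.}(1+|z|)$, and the inequality $F(q)\ge F(z)+q\cdot(q-z)$ gives

$$q\cdot z-F(z)\ge\tfrac12|q|^2-c.$$

Put $Z:=\mathcal E(\int q\,dW)$ and $\tau_j:=\inf\{t\mid\int_0^t|z_s|^2ds\ge j\}\wedge T$. Under $Z_{\tau_j}dP$, the process $(Y_t-\log Z_t+ct)$ stopped at $\tau_j$ is a submartingale by Girsanov's theorem. Thus

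$$Y_0\le E[Z_{\tau_j}(Y_{\tau_j}-\log Z_{\tau_j})]+cT\le E[Z_{\tau_j}\log(J_{\tau_j}/Z_{\tau_j})]+2cT.$$

So (2.1) holds, and Lemmas 5(1) and 8 apply to $dQ:=Z_T\,dP$.

For a second solution $(Y',z')$ in $\mathcal D$, the continuous process $Y-Y'$ has the $Q$-drift $F(z')-F(z)-q\cdot(z'-z)\ge0$, and it is dominated by $\Lambda+N+cT$. Lemma 9 gives $Y\le Y'$. By symmetry, $Y=Y'$, and hence $z=z'$. □

**5. Optimality of the conditions.** In this last section we show that neither condition in Theorem 10 can be weakened. Both examples are variants of a doubling strategy. In both, $S$ is a $P$-martingale, so that $Q^E=P$.

THEOREM 12. *Fix $\alpha>0$ and a gauge pair $(f,g)$.*

(1) *Suppose that (I) fails. Let $\mathbb F$ be generated by a Brownian motion $(W^1,W^2)$, and let $S=W^1$. Then there is a claim satisfying (0.2) for which (1.4) has a continuum of solutions in $\mathcal D$.*

(2) *Suppose that (L) fails. Then the same conclusion holds in a model where $S$ is a bounded real-valued martingale that moves only by jumps at deterministic times.*

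*In both cases, $B$ can be taken bounded from below if $g(x)=\alpha x$, and bounded from above if $f(x)=\alpha x$.*

PROOF. (a) *Parameters.* We choose positive numbers $m_k$, $k\ge1$, with

$$\sum_{k\ge1}\frac{1+\varphi(m_k)}{m_k}\le\frac1{24}. \tag{5.1}$$

If (I) fails, then $\sum_j2^{-j}\varphi(2^j)<\infty$, and we take $m_k:=2^{k_0+k}$ with $k_0$ large. If (L) fails, then $\varphi(x)/x\to0$, and we take a sufficiently sparse sequence with $m_{k+1}\ge3m_k$. In either case, $m_k\ge24$.

Put $t_k:=T(1-2^{-k})$ for $k\ge0$. Let $s_1:=0$ and $s_k:=g(m_k)$ for $k\ge2$, and define

$$a_k:=e^{s_k-s_{k+1}}\in(0,1),\qquad b_k:=(s_k-f(s_k))^+,\qquad l_k:=(m_k-s_k)^+.$$

Then

$$b_k+f(b_k)\le s_k,\qquad0\le s_k-b_k\le\varphi(m_k),\qquad m_k-s_k\le l_k\le m_k. \tag{5.2}$$

(b) *The common scheme.* In each model we shall have decreasing events $\Omega_k\in\mathcal F_{t_{k-1}}$ with

$$P[\Omega_k]=\frac{m_1}{m_k}e^{-s_k}. \tag{5.3}$$

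Outside $\Omega_k$, the claim $B$ is known at time $t_{k-1}$. It pays $b_k$ on an event of probability at most $P[\Omega_k]$ and $-l_k$ on a subset of $\Omega_k$, and these events cover $\Omega$ up to a null set. By (5.2) and (5.3), both expectations in (0.2) are at most

$$1+e^{g(m_1)}+\sum_k\frac{m_1}{m_k}<\infty.$$

If $g(x)=x$, then $l_k=0$ for $k\ge2$, and if $f(x)=x$, then $b_k=0$ for all $k$. This gives the last assertion of the theorem.

We construct solutions forward in time. Outside $\Omega_k$, we set $Y_t=B$ for $t\ge t_{k-1}$ and keep $G(\psi)$ and $L$ constant. On $\Omega_k$, the value $Y_{t_{k-1}}$ is a constant $y_k=s_k+u_k$. We show in (c) and (d) that whenever

$$-m_k/3\le u_k\le0, \tag{5.4}$$

the solution can be continued, as a bounded process, up to $t_k$ in such a way that

$$\Big|\frac{u_{k+1}}{m_{k+1}}-\frac{u_k}{m_k}\Big|\le\delta_k. \tag{5.5}$$

The numbers $\delta_k$ do not depend on $(u_k)$ and satisfy $\sum_k\delta_k\le\frac1{12}$.

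Granting this, start from any $Y_0=u_1\in[-m_1/4,-m_1/12]$. By induction, (5.4) holds for all $k$. Almost every path leaves the sets $\Omega_k$ after finitely many steps, so we obtain a solution of (1.4) on $[0,T]$.

To see that it is in $\mathcal D$, note that (5.3) and (5.4) give

$$P[\Omega_k]\big(e^{y_k}+y_k^-\big)\le\frac{m_1}{m_k}+m_1e^{-s_k}\longrightarrow0.$$

Hence $Y_{t_k}\to B$ and $e^{Y_{t_k}}\to e^B$ in $L^1$. Lemma 4, applied to the bounded solution stopped at $t_k$, yields

$$E[Y_{t_k}|\mathcal F_t]\le Y_t\le\log E[e^{Y_{t_k}}|\mathcal F_t]\qquad\text{for }t\le t_k.$$

In the limit, $E[B|\mathcal F_t]\le Y_t\le\log J_t$, so the solution is in $\mathcal D$. Different choices of $u_1$ give different solutions for the same claim.

(c) *The Brownian model.* Let $r_k$ be the midpoint of $[t_{k-1},t_k]$. Choose an event $A_k$ of probability $a_k$ that depends only on $W^2_{r_k}-W^2_{t_{k-1}}$, and put $D_k:=\{W^1_{t_k}>W^1_{r_k}\}$. Define $\Omega_1:=\Omega$, $\Omega_{k+1}:=\Omega_k\cap A_k\cap D_k$ and

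$$B:=-l_k\ \text{ on }\Omega_k\setminus A_k,\qquad B:=b_{k+1}\ \text{ on }(\Omega_k\cap A_k)\setminus D_k.$$

Then (5.3) holds, and the second event has probability $P[\Omega_{k+1}]$.

Suppose that $y_{k+1}$ and $w_k:=(b_{k+1}+y_{k+1})/2$ satisfy

$$e^{y_k}=(1-a_k)e^{-l_k}+a_ke^{w_k}. \tag{5.6}$$

We then set

$$\begin{aligned}e^{Y_t}&:=e^{-l_k}P[A_k^c|\mathcal F_t]+e^{w_k}P[A_k|\mathcal F_t]&&\text{on }\Omega_k,\text{ for }t_{k-1}\le t\le r_k,\\ Y_t&:=b_{k+1}P[D_k^c|\mathcal F_t]+y_{k+1}P[D_k|\mathcal F_t]&&\text{on }\Omega_k\cap A_k,\text{ for }r_k\le t\le t_k.\end{aligned}$$

On $\Omega_k\setminus A_k$, we keep $Y=-l_k$ after $r_k$. On the first interval, $e^Y$ is a positive martingale driven by $W^2$, so (1.4) holds there with $\psi=0$. On the second, $Y$ is a martingale driven by $W^1$, so (1.4) holds there with constant $L$.

It remains to solve (5.6). Put $\varepsilon_k:=(1-a_k)e^{-l_k-s_k}$, so that $\varepsilon_k\le e^{-m_k}$ by (5.2). Under (5.4), we have $\varepsilon_ke^{-u_k}\le e^{-2m_k/3}\le\frac13$, and (5.6) is equivalent to

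$$u_{k+1}=2u_k+(s_{k+1}-b_{k+1})+2\log\big(1-\varepsilon_ke^{-u_k}\big).$$

The last term lies in $[-1,0]$. Since $m_{k+1}=2m_k$, we get (5.5) with $\delta_k:=(1+\varphi(m_{k+1}))/m_{k+1}$. By (5.1), this proves (1).

(d) *The model with jumps.* Put $n_k:=m_{k+1}/m_k-1\ge2$. Let $\zeta_k$ be independent random variables taking the values $n_k$, $1$ and $-1$ with probabilities

$$p_k:=\frac{a_k}{n_k+1},\qquad p_k^+:=\frac{1-a_k}2,\qquad p_k^-:=\frac{1+(n_k-1)p_k}2,$$

respectively. Each $\zeta_k$ has mean $0$, and $p_k^-\in[\frac12,1)$. Let the filtration reveal $\zeta_k$ at time $t_k$. Define $\Omega_1:=\Omega$, $\Omega_{k+1}:=\Omega_k\cap\{\zeta_k=n_k\}$ and

$$S_t:=\sum_{k:\,t_k\le t}2^{-k}\frac{\zeta_k}{n_k}I_{\Omega_k}.$$

Then $S$ is a bounded martingale and (5.3) holds. On $\Omega_k$, we set $B:=b_k$ if $\zeta_k=-1$ and $B:=-l_k$ if $\zeta_k=1$. The process $Y$ is constant between the times $t_k$.

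Fix $k$ and drop it from $n$, $p$ and $p^\pm$. We seek real numbers $\theta$ and $y_{k+1}$ such that

$$\pi^-:=p^-e^{b_k-y_k+\theta},\qquad\pi^+:=p^+e^{-l_k-y_k-\theta},\qquad\pi:=p\,e^{y_{k+1}-y_k-n\theta} \tag{5.7}$$

satisfy

$$\pi^-+\pi^++\pi=1,\qquad\pi^--\pi^+=n\pi. \tag{5.8}$$

This is exactly what (1.4) requires at $t_k$ on $\Omega_k$. Indeed, take $\psi_{t_k}:=2^kn\theta$, and let $Z_{t_k}/Z_{t_k-}$ equal $\pi^-/p^-$, $\pi^+/p^+$ and $\pi/p$ in the three states. Then (5.7) says that $\Delta Y=\psi\Delta S+\Delta\log Z$, and (5.8) says that the jumps of $Z$ and $ZS$ have conditional mean $0$.

The product $\kappa:=\pi^-\pi^+$ does not depend on $\theta$. By (5.2) and (5.4),

$$\kappa=p^-p^+e^{b_k-l_k-2y_k}\le\tfrac14e^{-m_k-2u_k}\le\tfrac18.$$

So the function $x\mapsto(n+1)x+(n-1)\kappa/x$ is smaller than $n$ at $x=\frac12$ and larger than $n$ at $x=1$. Let $\pi^-\in(\frac12,1)$ be a point where it equals $n$, and put

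$$\pi^+:=\kappa/\pi^-\le\tfrac14,\qquad\pi:=\frac{\pi^--\pi^+}n\in\Big[\frac1{4n},\frac1n\Big].$$

Then (5.8) holds, and (5.7) determines $\theta$ and $y_{k+1}$ by

$$\theta=u_k+(s_k-b_k)+\log(\pi^-/p^-),\qquad u_{k+1}=u_k+n\theta+\log((n+1)\pi).$$

The two logarithms are bounded in absolute value by $1$ and $2$, respectively. Hence

$$|u_{k+1}-(n+1)u_k|\le n\big(1+\varphi(m_k)\big)+2\le2(n+1)\big(1+\varphi(m_k)\big).$$

Dividing by $m_{k+1}=(n+1)m_k$ gives (5.5) with $\delta_k:=2(1+\varphi(m_k))/m_k$. By (5.1), this proves (2). □

Theorems 10 and 12 together give the equivalences announced in the Introduction.

COROLLARY 13. *Fix $\alpha>0$ and a gauge pair $(f,g)$. Consider the statement that, for every claim satisfying (0.2), $C(B;\alpha)$ is the first component of the only solution of (1.4) in $\mathcal D$.*

(1) *It holds in all models with locally bounded $S$ if and only if (L) holds.*

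(2) *It holds in all models with continuous $S$ if and only if (I) holds. The same is true for the smaller class of models with a continuous filtration.*

REMARKS. (1) In the Brownian model of Theorem 12, equation (1.4) is (4.4) with $F(z_1,z_2)=\frac\alpha2z_2^2$. This generator satisfies Assumption A of [8]. Taking $f=0$ and $g(x)=\alpha x$, we see that strong convexity cannot be dropped from the uniqueness theorem of [8], even for terminal values that are bounded on one side. The same model shows that (I) is necessary in Corollary 11.

(2) The lower tail alone can destroy uniqueness. With $f(x)=\alpha x$ and $g(x)=\sqrt x$, we obtain a claim $B\le0$ with moments of all orders and a continuum of solutions in $\mathcal D$.

(3) By Theorem 7, we have $\underline C_0<\overline C_0$ in all these examples. So (L) and (I) also mark exactly when (0.2) makes the indifference value independent of the choice of strategies between $\Theta_b$ and $\Theta_s$.
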